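\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\s}[1]{\mathsf{#1}}
\newcommand{\live}{\s{live}}
\newcommand{\dead}{\s{dead}}
\newcommand{\pre}{\mathtt{pre}}
\newcommand{\Z}{\mathbb{Z}}

\title{The Plan Existence Problem is Undecidable\\ with One Action and No Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Achilleos recently showed that plan existence in epistemic planning is undecidable for actions that have no postconditions and whose preconditions have modal depth at most~1. We prove that it stays undecidable for one agent, one fixed action of this kind, a fixed goal, and no propositional variables at all. For two S5 agents, one variable suffices. We determine the least number of variables that gives undecidability for every number of agents and every combination of reflexivity, symmetry, transitivity, and the Euclidean property, with one exception: for a single S4 agent, we show that this number is 1 or~2.
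\end{abstract}

\section{Introduction}

Epistemic planning \cite{BA11,BCPS20} studies how to reach a goal that concerns what agents know, using actions that they may observe only in part. A situation is modelled by a pointed Kripke model, and the goal by a modal formula. An action is a pointed frame of events. Each event has a precondition, and possibly a postcondition that changes the values of propositional variables. The \emph{plan existence problem} asks whether some sequence of the available actions leads from the initial situation to one that satisfies the goal.

The problem is undecidable in general \cite{BA11}, and decidable when preconditions and postconditions are propositional \cite{YWL13,AMP14}. One line of work has restricted the form of the actions. Undecidability without postconditions was proved by Aucher and Bolander \cite{AB13}, then for preconditions of modal depth~2 by Charrier, Maubert, and Schwarzentruber \cite{CMS16}, and finally for modal depth~1 by Achilleos \cite{Ach26}. The last reduction uses about ten variables and a set of actions that depends on the instance.

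A second line of work has restricted the size of the problem. L\^e Cong, Pinchinat, and Schwarzentruber \cite{LPS18} obtain undecidability for two S5 agents with one fixed action, six variables, and a fixed goal. Their action has postconditions, and their goal uses common knowledge, which they can remove at the cost of two more actions. Klein and Rendsvig \cite{KR17} simulate Turing machines with one variable and no postconditions, but with nested modalities in the preconditions and an agent for each state of the machine.

\paragraph*{Our contribution}
We impose both kinds of restriction at once, and we minimise the number of variables. Goals are ordinary modal formulas, without common knowledge.

\begin{table}[h]
\centering
\begin{tabular}{l|cccccccc}
 & K & KT & KB & KTB & K4 & S4 & K5, K45 & KB4, S5\\ \hline
one agent & 0 & 1 & 1 & 2 & 1 & 1 or 2 & -- & --\\
two or more agents & 0 & 1 & 0 & 1 & 0 & 1 & 0 & 1
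\end{tabular}
\caption{The least number of variables for which plan existence is undecidable.}
\label{tab}
\end{table}

\begin{theorem}\label{thm:main}
Fix a number of agents and a logic, and let $v$ be their entry in Table~\ref{tab}, taking $v=2$ for a single S4 agent. We consider actions with preconditions of modal depth at most~$1$ and no postconditions.
\begin{enumerate}
\item There are one action and one goal, over $v$ variables, such that the set of initial states over these variables that admit a plan is $\Sigma^0_1$-complete.
\item With fewer than $v$ variables, plan existence is decidable, even when the actions and the goal are part of the input. The only possible exception is a single S4 agent with exactly one variable.
\end{enumerate}
Where the entry is a dash, the problem is decidable for any number of variables.
\end{theorem}

The dashes were known \cite{Ach26}, and are included for completeness. For the logic K, the theorem is optimal in the number of agents, actions, and variables, and in the depth of the preconditions. For S5 it is optimal in the same four respects.

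\paragraph*{Our reduction}
Without variables, a precondition of depth~1 can only ask whether a world has a successor. There is then nothing with which to mark a symbol, or to tell one long branch from another. We store information in the \emph{time} at which a world loses its last successor. Suitable events compute Boolean functions of these times, and we use them to compare the lengths of two parts of a plan. The goal can quantify over sets of positions in the plan, and together these abilities express arithmetic.

Section~\ref{sec:back} gives the background and the source problem of the reduction. Section~\ref{sec:K} treats a single agent without variables. Sections~\ref{sec:multi} and~\ref{sec:rs} transfer this result to multiple agents and to reflexive or symmetric frames, and Section~\ref{sec:trans} treats transitive frames. Section~\ref{sec:dec} proves the matching decidability results.

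\section{Background}\label{sec:back}

Formulas are built from propositional variables and $\bot$ with Boolean connectives and an operator $K_i$ for each agent~$i$. We write $\bar K_i$ for $\neg K_i\neg$, and we omit the index when there is one agent. A \emph{frame} is a finite set with a binary relation $R_i$ for each agent. An \emph{epistemic state} is a frame of \emph{worlds} with a valuation and a designated world. Formulas have the usual Kripke semantics.

An \emph{epistemic action} is a frame of \emph{events}, with a designated event and a precondition $\pre(e)$ for each event~$e$. Throughout, preconditions have modal depth at most~1, and there are no postconditions. An action $a$ \emph{applies} to a state $s$ if the designated world satisfies the precondition of the designated event. The worlds of $s\times a$ are then the pairs $(w,e)$ with $w\models\pre(e)$. Such a pair has the valuation of $w$, pairs are related coordinatewise, and the pair of designated points is designated. We identify states whose designated worlds generate isomorphic submodels.

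It is convenient to view the worlds of $s\times a_1\cdots a_n$ as words. A \emph{history} is a word $we_1\cdots e_n$, where $w$ is a world of $s$ and $e_j$ is an event of~$a_j$. Its \emph{prefix of length $j$} is $we_1\cdots e_j$. A history \emph{exists} if it is a world of the updated model. The submodel that it then generates depends only on the parts of $s,a_1,\dots,a_n$ that its coordinates generate.

\begin{definition}[Plan Existence Problem]
Given a state $s$, a finite set of actions, and a goal formula $\varphi$, decide whether there is a \emph{plan}: a sequence $\alpha$ of these actions such that $s\times\alpha$ is defined and satisfies~$\varphi$.
\end{definition}

The problem is clearly in $\Sigma^0_1$, so for completeness we only need to prove hardness.

\paragraph*{Frame conditions}
A logic imposes a set of conditions on every relation of the initial state and of the actions. We consider reflexivity (T), symmetry (B), transitivity (4), and the Euclidean property~(5). Updates preserve each of them. Their combinations give exactly the ten classes of Table~\ref{tab}, where K imposes no condition, S4 is KT4, and S5 is the class of equivalence relations.

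\paragraph*{Monadic Logic with Counting and the Reduction Plan}
We reduce from a problem about formulas interpreted on $[n]=\{1,\dots,n\}$, with a parameter $m\geq1$. For sets $X$ and $Z$, we write $X<Z$ if every element of $X$ is smaller than every element of~$Z$. The formulas are built with Boolean connectives and quantifiers over subsets of $[n]$ from the following atoms.
\begin{description}
\item[(A1)] $|C|\geq1$ and $|C|\geq m$, where $C$ is a Boolean combination of set variables.
\item[(A2)] $\s{less}(X,Y)$. When $X=\{x\}$ and $Y=\{y\}$ with $x\neq y$, it holds if and only if $x<y$.
\item[(A3)] $\s{big}(X,Z)$. When $X<Z$ and $|Z|=2r+4$ for an integer $r\geq0$, it holds if and only if $|X|\geq r$.
\end{description}
In all other cases the values of (A2) and (A3) are arbitrary. The atoms (A1) and (A2) define inclusion, singletons, and the order, so they express every monadic second-order property of $([n],<)$. It is known that comparing cardinalities makes this logic undecidable \cite{KR03,Bes13}. We need the following form of that fact.

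\begin{lemma}\label{lem:phi}
There is a sentence $\Phi$, whose truth does not depend on the arbitrary values, such that the set of all $m$ for which $\Phi$ holds in some $[n]$ is $\Sigma^0_1$-complete.
\end{lemma}

\begin{proof}
Let $S$ be a $\Sigma^0_1$-complete set of positive integers. By the Davis--Putnam--Robinson--Matiyasevich theorem \cite{Dav73}, there is an integer polynomial $P$ such that $m\in S$ if and only if $P(m,\vec x)=0$ has a solution in positive integers. With more unknowns, this equation becomes a system of equations of the forms $x=1$, $x=m$, $x=y$, $x+y=z$, and $xy=z$.

Given a set $U$, call $Z$ \emph{admissible} if $U<Z$ and $|Z|$ is even and at least~4. This is a monadic second-order property. The sentence $\Phi$ says that there is a set $U$ such that $\s{big}(U,Z)$ fails for some admissible $Z$, and that there are nonempty subsets of $U$ whose cardinalities solve the system.

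To express the last part, note that the first part provides admissible sets of size $2r+4$ for all $r\leq|U|$. So for $X,Y\subseteq U$, we have $|X|\geq|Y|$ if and only if $\s{big}(Y,Z)$ implies $\s{big}(X,Z)$ for all admissible~$Z$. Now $|X|=m$ says that $X$ is minimal with $|X|\geq m$, and likewise for~1. The equation $|X|+|Y|=|V|$ says that $V$ splits into two sets of sizes $|X|$ and $|Y|$. The equation $|X|\cdot|Y|=|V|$ says that some $W\subseteq V$ of size $|Y|$ contains $\min V$ and cuts $V$ into consecutive pieces of size $|X|$, one starting at each element of~$W$. Every solution of the system fits in $[n]$ for large enough~$n$.
\end{proof}

An assignment of subsets of $[n]$ to variables $X_1,\dots,X_d$ is a word $\sigma_1\cdots\sigma_n$ over $\{0,1\}^d$. A \emph{test} consists of a state $t$, an action $a_\sigma$ for each $\sigma\in\{0,1\}^d$, and a formula~$\psi$. It \emph{accepts} the assignment if $t\times a_{\sigma_1}\cdots a_{\sigma_n}\models\psi$. Only $t$ may depend on $m$, and it must be computable from~$m$.

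\paragraph*{The overall idea}
We first express the atoms by tests. Passing to prenex form then turns $\Phi$ into
\begin{equation}\label{eq:prenex}
Q_1X_1\cdots Q_dX_d\ \theta,
\end{equation}
where $\theta$ is a Boolean combination of tests $\tau_j=(t_j,(a_{j,\sigma})_\sigma,\psi_j)$, for $1\leq j\leq h$. We then merge all the tests into a single action $a$, an initial state $s_m$, and a goal, so that $s_m\times a^n$ satisfies the goal exactly when $\Phi$ holds in~$[n]$.

\section{The Plan Existence Problem is Undecidable for Single-agent K without Variables}\label{sec:K}

In this section there is one agent and there are no variables. We write $\live=\bar K\top$ and $\dead=K\bot$, and $o$ denotes the state with a single reflexive world.

\subsection{The Epistemic Actions}

A \emph{filter graph} is a finite directed graph with a designated vertex $v_0$, in which every vertex $v$ has a successor and carries a \emph{filter} $F(v)\in\{\top,\bot,\live,\dead\}$. It defines an action. The events are the pairs $(v,\chi)$ with $\chi\in\{\top,\bot,\live,\dead\}$, and $\pre(v,\chi)=\chi$. There is an edge from $(v,\chi)$ to $(v',F(v))$ whenever $v'$ is a successor of~$v$. The designated event is $(v_0,\top)$, so the action always applies. Thus the filter of a vertex is the precondition that it imposes on its successors.

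Fix a state and a sequence of $n$ filter graphs. A \emph{node} is a tuple $x=(w,v_1,\dots,v_n)$ of a world and one vertex from each graph. Its \emph{filter at position $j$} is $F(v_j)$. A node $y=(w',v'_1,\dots,v'_n)$ is a \emph{child} of $x$ if each of its coordinates is a successor of the corresponding coordinate of~$x$. In that case we let
\[
y^x=w'\,(v'_1,F(v_1))\cdots(v'_n,F(v_n)).
\]
The \emph{death time} $T(x)$ is the least $i\in\{0,\dots,n\}$ such that no history $y^x$ has an existing prefix of length~$i$. It is $\infty$ if there is no such~$i$. The successors of an existing history $w(v_1,\chi_1)\cdots(v_i,\chi_i)$ are exactly these existing prefixes. Hence that history satisfies $\live$ if and only if $i<T(x)$.

Let $\rho_x(T)$ be the least position $j$ at which the filter of $x$
\[
\text{is }\bot,\qquad\text{or is }\live\text{ and }T<j,\qquad\text{or is }\dead\text{ and }T\geq j,
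\]
and let it be $\infty$ if there is no such position.

\begin{lemma}\label{lem:time}
If $y$ is a child of $x$, then the prefix of length $i$ of $y^x$ exists if and only if $i<\rho_x(T(y))$. Hence, if $x$ has a child, $T(x)$ is the maximum of $\rho_x(T(y))$ over its children~$y$.
\end{lemma}

\begin{proof}
If the prefix of length $j-1$ exists, it satisfies $\live$ exactly when $T(y)\geq j$. So it fails the filter at position $j$ exactly in the three cases above.
\end{proof}

\begin{lemma}\label{lem:gate}
Suppose that the state is $o$, and that every vertex whose filter is not $\bot$ has a successor with filter $\top$ or $\live$. Let $x$ be a node.
\begin{enumerate}
\item If $x$ has the filter $\bot$ at position $j$, then $T(x)\leq j$.
\item If all filters of $x$ are $\top$ or $\live$, then $T(x)=\infty$.
\item Suppose that $x$ has no filter $\bot$, and that its first filter $\dead$ is at position~$z$. Let $z^-$ be the last position before $z$ with filter $\live$, and $z^+$ the first such position after $z$, with $z^-=-\infty$ or $z^+=\infty$ if there is none. If some child has its death time in $[z^-,z)$, then $T(x)=z^+$. Otherwise $T(x)=z$.
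\end{enumerate}
\end{lemma}

\begin{proof}
Item~1 follows from Lemma~\ref{lem:time}. Call a node as in item~2 \emph{quiet}. Every node without a filter $\bot$ has a quiet child. If item~2 fails, take a quiet $x$ with the least death time, and a quiet child~$y$. Then $T(y)\geq T(x)$, and $\rho_x(T(y))$ is either $\infty$ or greater than $T(y)$. This contradicts Lemma~\ref{lem:time}.

For item~3, the value $\rho_x(T)$ is at most $z^-$ when $T<z^-$, equals $z^+$ when $z^-\leq T<z$, and equals $z$ when $T\geq z$. A quiet child realises the last case, and Lemma~\ref{lem:time} gives the claim.
\end{proof}

Item~3 describes a Boolean gate. The node asks whether a child dies in a certain window, and it reports either answer by dying at a specific time. In particular, the \emph{absence} of one death time produces another, which gives us negation.

\subsection{Comparing Two Numbers}

The filter graph $\s{cnt}$ has the designated vertex $\s f$ and the edges
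\begin{gather*}
\s f\to\s f'\to\s f,\qquad \s f\to\s u_1\to\s u_2\to\s u_3,\qquad
\s u_3\to\s{off},\quad \s u_3\to\s{on},\quad \s u_3\to\s{stop},\\
\s{off}\to\s{off},\qquad \s{on}\to\s{on},\quad \s{on}\to\s{stop},\qquad \s{stop}\to\s{stop}.
\end{gather*}
The vertex $\s{stop}$ has the filter $\bot$, and all the others have the filter~$\top$.

The \emph{clock} has the vertices $(q,\pi,\beta)\in\Z_6\times\Z_2\times\{0,1\}$, with edges from $(q,\pi,\beta)$ to $(q+1,\pi+1,0)$ and $(q+1,\pi+1,1)$. Its filters are given by the following table, where ``gate'' means $\top$ if $\beta=0$ and $\dead$ if $\beta=1$.
\[
\begin{array}{c|cccccc}
q&0&1&2&3&4&5\\ \hline
\pi=0&\text{gate}&\top&\live&\text{gate}&\top&\live\\
\pi=1&\text{gate}&\top&\live&\text{gate}&\live&\top
\end{array}
\]
For $i\in\Z_6$, let $\s{clk}_i$ be the clock with the designated vertex $(i,0,0)$. Let $\s{clk}'_i$ be the same graph, except that every vertex with $q\neq3$ has the filter $\live$. For $r\geq0$ and $k=2r+4$, define the sequence of $k$ actions
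\[
\kappa_r=\s{clk}'_{-k}\ \s{clk}_{1-k}\ \s{clk}_{2-k}\cdots\s{clk}_{-1}.
\]

The clocks will evaluate a game of $r$ rounds that is played on the copies of $\s{cnt}$. In each round, the first player is forced to use up a copy that is still at~$\s f$.

\begin{lemma}\label{lem:count}
For all $N,r\geq0$, we have $o\times\s{cnt}^N\kappa_r\models\bar K\dead$ if and only if $N\geq r$.
\end{lemma}

\begin{proof}
Shift the numbering of positions and times so that the copies of $\s{cnt}$ are at positions $\leq0$ and the clocks are at positions $1,\dots,k$.

\emph{Levels and windows.} A node is at \emph{level} $\ell$ if it is reached from the designated node in $\ell$ steps. Its clock at position $p$ then has $q=p+\ell-k-1$ and $\pi=\ell$. So the level determines which positions are gates and which are \emph{live}, that is, have the filter $\live$. The node also has its bits $\beta$ and a \emph{configuration} $c$, the tuple of its vertices in the copies of $\s{cnt}$. We call $c$ \emph{proper} if it does not contain $\s{stop}$. Every proper configuration has a proper successor.

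The children of a node have arbitrary bits, so they depend only on $\ell$ and~$c$. The \emph{window} of a gate $z$ at level $\ell$ is $[z^-,z)$, where $z^-$ is the last live position before $z$, or $-\infty$. The gate is \emph{clear} for $c$ if no child has its death time in the window. For $\ell\geq1$, any gate can be the first one with $\beta=1$. Therefore Lemma~\ref{lem:gate} gives the following.
\begin{quote}
$(*)$ Let $\ell\geq1$. Nodes at level $\ell$ with an improper configuration have death time $\leq0$. The finite death times of the nodes at level $\ell$ with a proper configuration $c$ are exactly the gates that are clear for $c$, together with the first live position (if any) after each gate that is not clear for~$c$.
\end{quote}

\emph{Two recurrences.} Let $H=k-3=2r+1$. We follow two gates through the levels. The \emph{lower gate} has $q=3$ and position $k-2-\ell$, for $1\leq\ell\leq H$. The \emph{upper gate} has $q=0$ and position $k+1-\ell$, for $1\leq\ell\leq H+2$. Let $\mu_\ell(c)$ and $\gamma_\ell(c)$, respectively, state that they are clear for~$c$. Below, $c'$ ranges over the proper successors of $c$, and $c''$ over those of~$c'$.

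For $\ell<H$, the window of the lower gate is $\{k-3-\ell\}$, which is the position of the lower gate at level $\ell+1$. At level $H$ the lower gate is at position~1, and its window consists of all times $\leq0$. By $(*)$,
\begin{equation}\label{eq:mu}
\mu_\ell(c)\iff\forall c'\,\neg\mu_{\ell+1}(c')\quad(\ell<H),\qquad
\mu_H(c)\iff c\text{ has no improper successor}.
\end{equation}
For even $\ell$, the window of the upper gate is $\{k-\ell\}$, which is the position of the upper gate at level $\ell+1$. Hence
\begin{equation}\label{eq:even}
\gamma_\ell(c)\iff\forall c'\,\neg\gamma_{\ell+1}(c')\qquad(\ell\text{ even},\ 2\leq\ell\leq H+1).
\end{equation}
For odd $\ell\leq H$, that window is $\{k-1-\ell,\,k-\ell\}$. At level $\ell+1$, position $k-1-\ell$ has $q=5$ and is live. If $\ell<H$, it is the first live position after the lower gate, and after no other gate. Hence
\begin{equation}\label{eq:odd}
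\gamma_\ell(c)\iff\forall c'\,\big(\neg\gamma_{\ell+1}(c')\wedge\mu_{\ell+1}(c')\big)\qquad(\ell\text{ odd},\ \ell<H).
\end{equation}

Next we show that $\gamma_H$ always holds. Because the first clock is primed, position~1 is live at levels $H+1$, $H+2$, and $H+3$. At level $H+2$, the upper gate is at position~2 and has the window $\{1\}$. By $(*)$, no node at level $H+3$ dies at time~1. So $\gamma_{H+2}$ always holds, and by \eqref{eq:even}, $\gamma_{H+1}$ never does. At level $H$ the window is $\{2,3\}$. At level $H+1$, position~3 is the upper gate, which is never clear, and position~2 is a live position with no gate before it. So neither time occurs, and $\gamma_H$ holds.

The designated node has only the filters $\top$ and $\live$, and it has $\live$ at the last position~$k$. By Lemma~\ref{lem:time}, a child $y$ gives a successor of the designated world of the final state exactly when $T(y)\geq k$. This successor satisfies $\dead$ exactly when $T(y)=k$. At level~1, position $k$ is the upper gate. So $\bar K\dead$ holds if and only if $\gamma_1(c')$ holds for some successor $c'$ of the initial configuration $\s f^N$.

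\emph{The game.} Proper configurations use the vertices $\s f,\s u_2,\s{off},\s{on}$ at even levels, and $\s f',\s u_1,\s u_3,\s{off},\s{on}$ at odd levels. We claim that for even $\ell$ with $2\leq\ell\leq2r$,
\[
\mu_\ell(c)\iff c\text{ contains }\s u_2\text{ or }\s{on}.
\]
We use downward induction. By \eqref{eq:mu}, $\mu_\ell(c)$ says that every $c'$ has a successor that is improper (if $\ell=2r$) or that is proper and satisfies $\mu_{\ell+2}$ (if $\ell<2r$). If $c$ contains $\s u_2$ or $\s{on}$, then every $c'$ contains $\s u_3$ or $\s{on}$, which can move both to $\s{stop}$ and to $\s{on}$. Otherwise $c$ consists of $\s f$ and $\s{off}$, and moving each $\s f$ to $\s f'$ gives a $c'$ whose only successor is~$c$. This proves the claim.

For even $\ell\leq2r$, let $\s{win}_\ell(c)$ stand for $\exists c'\,\gamma_{\ell+1}(c')$. Then $\s{win}_{2r}$ always holds. For $\ell<2r$, equations \eqref{eq:even} and \eqref{eq:odd} and the claim give
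\[
\s{win}_\ell(c)\iff\exists c'\,\forall c''\,\big(\s{win}_{\ell+2}(c'')\ \wedge\ c''\text{ contains }\s u_2\text{ or }\s{on}\big).
\]
Suppose that $c$ has at least $r-\ell/2$ copies of~$\s f$. Moving one of them to $\s u_1$ and the others to $\s f'$ shows, by downward induction, that $\s{win}_\ell(c)$ holds.

Conversely, suppose that $\ell<2r$, that $\s{win}_\ell(c)$ holds with the witness $c'$, and that $c$ does not contain $\s{on}$. Choose $c''$ by moving every $\s u_3$ to $\s{off}$. Then $c''$ does not contain $\s{on}$, so it contains $\s u_2$, and therefore it has fewer copies of $\s f$ than $c$ has. By downward induction, $c$ has at least $r-\ell/2$ copies of~$\s f$.

Thus $\s{win}_0(\s f^N)$ holds if and only if $N\geq r$.
\end{proof}

\subsection{Testing the Atoms}

We use three more filter graphs. Both $\s{skip}$ and $\s{pop}$ are a single vertex with a loop, with the filters $\top$ and $\live$, respectively. In $\s{cut}$, the designated vertex has the filter $\top$, and its only successor has a loop and the filter~$\bot$.

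The action $\s{skip}$ changes nothing, and our tests apply it at every position for which we name no other action. The action $\s{pop}$ leaves $o$ unchanged, and it removes the last edge, if any, from a finite path. The action $\s{cut}$ turns $o$ into a path with one edge.
\begin{description}
\item[(A1)] Start from a path with one edge or with $m$ edges, apply $\s{pop}$ at the positions in $C$, and check $\dead$.
\item[(A2)] Start from $o$, apply $\s{cut}$ on $X$ and $\s{pop}$ on $Y\setminus X$, and check $\dead$.
\item[(A3)] Quantify existentially over twelve sets that label each element of $Z$ with one of the actions $\s{clk}_i$ and $\s{clk}'_i$. Require that exactly the first label is primed, that consecutive labels have consecutive indices, and that the last index is~$-1$. These conditions are expressible with (A1) and (A2), and for $|Z|=2r+4$ they say that the labels spell~$\kappa_r$. Then use the test that starts from $o$, applies $\s{cnt}$ on $X\setminus Z$ and the labels on $Z$, and checks $\bar K\dead$. It is correct by Lemma~\ref{lem:count}.
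\end{description}
So $\Phi$ has a form \eqref{eq:prenex} in which the tests have no variables and all their designated events have the precondition~$\top$.

\subsection{Completing the Reduction Plan}

The goal must make all coordinates of a history enter the same test. We name the tests by the lengths of paths to dead ends, a device that is familiar from lower bounds for modal logics with few variables \cite{Hal95,CR03}.

For $1\leq j\leq h$, the \emph{$j$-th selector} for a state or action is a new point with two outgoing paths that share only this point. One has length $j$ and ends in a point with no successor. The other has length $h+1$ and ends in the designated point of a copy of the state or action.
\begin{itemize}
\item The state $s_m$ begins with a path of length $d$ from its designated world. For each $j$, the last world of this path has an edge to the $j$-th selector for~$t_j$.
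\item The action $a$ begins with the binary tree of bit strings of length at most $d$, whose root is designated. For each $j$, each leaf $\sigma$ has an edge to the $j$-th selector for $a_{j,\sigma}$. All new events have the precondition~$\top$.
\item The goal $\varphi_G$ results from \eqref{eq:prenex} by replacing each $\exists X_i$ with $\bar K$, each $\forall X_i$ with $K$, and each $\tau_j$ with
\[
\chi_j=\bar K\Big(\bar K^{h+1}\psi_j\ \wedge\bigwedge_{1\leq i\leq h,\ i\neq j}\neg\bar K^{i}\dead\Big).
\]
\end{itemize}

\begin{lemma}\label{lem:compile}
For all $m\geq1$ and $n\geq0$, we have $s_m\times a^n\models\varphi_G$ if and only if $\Phi$ holds in~$[n]$.
\end{lemma}

\begin{proof}
A history exists whenever all its events are new or are designated events of tests. In the $i$-th step from the designated world, for $i\leq d$, each of the $n$ events independently chooses its $i$-th bit. This is the choice of a set $X_i\subseteq[n]$. So it suffices to show that a history $x$ reached in $d$ steps, with the events $\sigma_1,\dots,\sigma_n$, satisfies $\chi_j$ exactly when $\tau_j$ accepts $\sigma_1\cdots\sigma_n$.

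A successor $y$ of $x$ chooses a selector in each coordinate, including the world coordinate. Let $1\leq i\leq h$. A history that is $i$ steps from $y$ has no successor exactly when one of its coordinates is at the end of a short path, which must belong to an $i$-th selector. Each coordinate at an $i$-th selector can take its short path while all the others take their long paths. Hence $y\models\bar K^i\dead$ if and only if some coordinate of $y$ is at an $i$-th selector.

The big conjunction in $\chi_j$ therefore singles out the successor whose coordinates are all at $j$-th selectors. There is exactly one path of length $h+1$ from it, and its endpoint generates $t_j\times a_{j,\sigma_1}\cdots a_{j,\sigma_n}$.
\end{proof}

The action and the goal do not depend on $m$, and $s_m$ is computable from~$m$. Events with the precondition $\bot$ can be deleted. Lemmas~\ref{lem:phi} and~\ref{lem:compile} now give the central result.

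\begin{theorem}\label{thm:K}
For one agent and no variables, there are an action with preconditions among $\top$, $\bar K\top$, and $K\bot$, and a goal, for which the set of initial states that admit a plan is $\Sigma^0_1$-complete.
\end{theorem}

\section{The Case of Multiple Agents}\label{sec:multi}

To impose frame conditions, Achilleos \cite{Ach26} orients the edges of his models by alternating agents or by cycling through labels. We use the same idea as a general transformation, which we also need in the next two sections.

Fix $L\geq2$. For each $i\in\Z_L$, fix an agent $g_i$ and a \emph{colour} $c_i$. A colour is a conjunction of literals that assigns a value to each variable of a fixed set of fresh variables. If this set is empty, every colour is~$\top$.

\begin{definition}
A \emph{cover} of a single-agent frame $(W,R)$ is a frame $W^*$ with a projection $\pi:W^*\to W$ and an index $\iota:W^*\to\Z_L$ that satisfy the following. For every point $x$, with $i=\iota(x)$, let $S(x)$ be the set of its $g_i$-successors $y$ with $c_{\iota(y)}=c_{i+1}$. Then all points of $S(x)$ have index $i+1$, and $\pi$ maps $S(x)$ onto the set of $R$-successors of $\pi(x)$.
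\end{definition}

We translate single-agent formulas by maps $\varphi\mapsto\varphi^{(i)}$ that fix the variables, commute with the Boolean connectives, and satisfy
\[
(\bar K\varphi)^{(i)}=\bar K_{g_i}\big(c_{i+1}\wedge\varphi^{(i+1)}\big).
\]
These maps preserve modal depth. Given a cover of a state $s$, we obtain a state $s^*$ by giving each world $x$ the valuation of $\pi(x)$, extended according to $c_{\iota(x)}$. Given a cover of an action $a$, we obtain an action $a^*$ by setting $\pre(e)=c_{\iota(e)}\wedge\pre(\pi(e))^{(\iota(e))}$. In both cases we designate a point of index~0 that projects to the designated point.

\begin{lemma}\label{lem:cover}
The sequence $(a^*)^n$ is a plan for $s^*$ and $\varphi^{(0)}$ if and only if $a^n$ is a plan for $s$ and~$\varphi$.
\end{lemma}

\begin{proof}
Let $x$ be a history whose coordinates all have the same index~$i$, and apply $\pi$ coordinatewise. We show that $x$ exists if and only if $\pi(x)$ exists, and that in this case $x\models\psi^{(i)}$ if and only if $\pi(x)\models\psi$. We use induction on the length of $x$, and then on~$\psi$.

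The claim about existence follows from the two claims for the longest proper prefix. For $\psi=\bar K\psi'$, consider an existing $g_i$-successor $y$ of $x$ that satisfies $c_{i+1}$. Its world has the colour $c_{i+1}$. So does each of its events, because of the first conjunct of the precondition. Hence every coordinate of $y$ lies in the set $S$ of the corresponding coordinate of $x$, and has index $i+1$. Conversely, a history with coordinates in these sets is such a successor whenever it exists. By the claim about existence, $\pi$ maps these successors onto the successors of $\pi(x)$. The hypothesis for $\psi'$ completes the step.
\end{proof}

Several of our covers have the points $W\times\Z_L$, with $\pi(w,i)=w$ and $\iota(w,i)=i$. A \emph{forward edge} goes from its \emph{source} $(w,i)$ to its \emph{target} $(u,i+1)$, where $wRu$.

\begin{theorem}\label{thm:multi}
For two or more agents, item~1 of Theorem~\ref{thm:main} holds with one variable for S5, and with no variables for K45 and for KB. Hence it holds for the whole second row of Table~\ref{tab}.
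\end{theorem}

\begin{proof}
We apply Lemma~\ref{lem:cover} to Theorem~\ref{thm:K}. Let $L=2$, call two of the agents $0$ and $1$, and let $g_i=i$. Any other agent has the identity relation, which meets all four frame conditions.

For KB, use no fresh variables and take the points $W\times\Z_2$. Let $R_i$ consist of the forward edges with a source of index $i$, and their converses. Then $S(w,i)$ is the set of targets of the forward edges from $(w,i)$, as required.

For S5 and K45, the points of the cover are the forward edges themselves. An edge with the target $(u,i)$ has projection $u$ and index~$i$. To have a point above the designated one, we first give the designated point a new predecessor (with precondition $\top$ in an action). Each forward edge has exactly one endpoint in $W\times\{j\}$, which we call its \emph{$j$-end}.

For S5, let $c_0=p$ and $c_1=\neg p$, and let $R_j$ relate two edges when they have the same $j$-end. This is an equivalence relation. If $x$ has the target $(u,i)$, then its $R_i$-successors of index $i+1$ are the edges with the source $(u,i)$, as required.

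For K45, use no fresh variables, and let $xR_jy$ when the source of $y$ is the $j$-end of~$x$. Again $S(x)$ consists of the edges that leave the target of~$x$. If $xR_jy$, then $x$ and $y$ have the same $j$-end, and so the same $R_j$-successors. Hence $R_j$ is transitive and Euclidean.

Finally, the classes K, K4, and K5 contain K45, and the classes KT, KTB, S4, and KB4 contain~S5.
\end{proof}

\section{A Single Agent with Reflexivity or Symmetry}\label{sec:rs}

\begin{theorem}\label{thm:rs}
For a single agent, item~1 of Theorem~\ref{thm:main} holds with one variable for KT and for KB, and with two variables for KTB.
\end{theorem}

\begin{proof}
We apply Lemma~\ref{lem:cover} to Theorem~\ref{thm:K}, with the following covers on $W\times\Z_L$.
\begin{itemize}
\item For KT, take $L=2$, the colours $p,\neg p$, and the reflexive closure of the forward edges.
\item For KB, take $L=4$, the colours $p,p,\neg p,\neg p$, and their symmetric closure.
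\item For KTB, take $L=3$, three distinct colours over two variables, and their reflexive and symmetric closure.
\end{itemize}
Where loops are added, $c_i\neq c_{i+1}$. Where converses are added, $c_{i-1}\neq c_{i+1}$. So the added edges never contribute to $S(w,i)$.
\end{proof}

\section{A Single Agent with Transitivity}\label{sec:trans}

The clocks of Section~\ref{sec:K} are not transitive, so this case needs different tests. With one variable $p$, we can keep a counter as a chain below a reflexive world. The chain grows at its near end and shrinks at its far end, as in the construction for transitive frames in \cite{Ach26}.

\subsection{The Epistemic States and Actions}

For $\ell\geq0$, the state $t(\ell)$ has the worlds $w_r,w_g,w_z,w_1,\dots,w_\ell$. The world $w_r$ is designated, and $p$ is false exactly at $w_r$ and $w_z$. The relation is the transitive closure of
\[
w_r\to w_g,\qquad w_g\to w_g,\qquad w_g\to w_z,\qquad w_g\to w_1\to\cdots\to w_\ell.
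\]
The formula $\s{gen}=p\wedge\bar K\neg p$ holds only at $w_g$, and $\s{cell}=p\wedge Kp$ holds exactly at $w_1,\dots,w_\ell$.

The action $\s{keep}$ has the events $e_r,e_g,e_z,e_c$, with the preconditions $\neg p$, $\s{gen}$, $\neg p$, and $\s{cell}$, respectively. The event $e_r$ is designated, and the relation is the transitive closure of
\[
e_r\to e_g,\qquad e_g\to e_g,\qquad e_g\to e_z,\qquad e_g\to e_c,\qquad e_c\to e_c.
\]
The action $\s{dec}$ differs only in that $\pre(e_c)=\s{cell}\wedge\live$. The action $\s{inc}$ extends $\s{keep}$ with two events $e_1,e_2$ with the precondition $\s{gen}$, and with the edges $e_g\to e_1\to e_2\to e_c$, closed under transitivity. By inspection,
\[
t(\ell)\times\s{keep}=t(\ell),\qquad t(\ell)\times\s{dec}=t(\max(\ell-1,0)),\qquad t(\ell)\times\s{inc}=t(\ell+2).
\]
In the last case the two new cells are $(w_g,e_1)$ and $(w_g,e_2)$. The following tests apply $\s{keep}$ wherever we name no other action.
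\begin{description}
\item[(A1)] Start from $t(1)$ or $t(m)$, apply $\s{dec}$ on $C$, and check $\neg\bar K\s{cell}$.
\item[(A2)] Start from $t(0)$, and apply $\s{inc}$ on $X$ and $\s{dec}$ on $Y\setminus X$. The result is $t(1)$ if $x<y$, and $t(2)$ if $y<x$. Check $\neg\bar K(\s{cell}\wedge\live)$.
\item[(A3)] Start from $t(5)$, and apply $\s{inc}$ on $X$ and $\s{dec}$ on $Z\setminus X$. The result is $t(\ell)$ with $\ell=\max(2|X|+1-2r,0)$. Check $\bar K\s{cell}$.
\end{description}

\subsection{Completing the Reduction Plan}

Write $\Phi$ in the form \eqref{eq:prenex} with these tests. We build $s_m$ and $a$ as in Section~\ref{sec:K}, with three changes.
\begin{itemize}
\item The worlds of the initial path falsify $p$, and the events of the tree have the precondition~$\neg p$.
\item Each $j$-th selector is replaced with a \emph{$j$-th address}. This is a path of $h$ new points, the last of which has an edge to the designated point of the test. Its $i$-th point has the valuation or precondition $b_{j,i}$, which is $p$ if $i=j$ and $\neg p$ otherwise.
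\item We take transitive closures. This does not change the parts generated by the designated points of the tests.
\end{itemize}
The new points and the designated points of the tests form the \emph{upper part}. Each of them has a \emph{depth}, its distance from the root before taking the closure, which lies between $0$ and $D=d+h+1$. Let $\s{up}=\neg p\wedge\live$ and $\delta_i=\bar K^{D-i}\s{up}$. The goal $\varphi_G$ results from \eqref{eq:prenex} by replacing $\exists X_i\,(\cdots)$ with $\bar K(\delta_i\wedge\cdots)$, $\forall X_i\,(\cdots)$ with $K(\delta_i\to\cdots)$, and $\tau_j$ with
\[
\chi_j=\bar K\big(b_{j,1}\wedge\bar K(b_{j,2}\wedge\cdots\bar K(b_{j,h}\wedge\bar K(\s{up}\wedge\psi_j))\cdots)\big).
\]

\begin{theorem}\label{thm:trans}
For a single agent, item~1 of Theorem~\ref{thm:main} holds with one variable for K4, and with two variables for~S4.
\end{theorem}

\begin{proof}
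Outside the upper part, only the copies of $w_z$ and $e_z$ are compatible with $\neg p$, and they have no successors. So a history that satisfies $\s{up}$ has all its coordinates in the upper part. Also, every step from the upper part either increases the depth or leaves the upper part for good.

Let all coordinates of $x$ have depth $i-1$, where $i\leq d$, and let $y$ be a successor of~$x$. If $y\models\delta_i$, then each coordinate of $y$ can make $D-i$ more steps in the upper part, so it has depth exactly~$i$. Conversely, if all coordinates have depth $i$, they can move together through first addresses to the designated history of a test, which satisfies $\s{up}$. So the successors of $x$ that satisfy $\delta_i$ correspond exactly to the choices of~$X_i$.

Now let all coordinates of $x$ have depth $d$, and let its events be $\sigma_1,\dots,\sigma_n$. On a path of length $h+1$ from $x$ to a history that satisfies $\s{up}$, every step increases every depth by exactly one. So each coordinate runs through one address, and the formulas $b_{j,i}$ hold along the path exactly when all of these are $j$-th addresses. The endpoint then generates $t_j\times a_{j,\sigma_1}\cdots a_{j,\sigma_n}$. Thus $x\models\chi_j$ if and only if $\tau_j$ accepts $\sigma_1\cdots\sigma_n$. It follows that $s_m\times a^n\models\varphi_G$ if and only if $\Phi$ holds in $[n]$, and Lemma~\ref{lem:phi} gives the claim for~K4.

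For S4, apply Lemma~\ref{lem:cover} to this instance, with $L=2$ and the colours $p',\neg p'$ for a fresh variable~$p'$. On $W\times\Z_2$, relate $(w,i)$ to $(u,j)$ when $wRu$ or $(w,i)=(u,j)$. This is a cover, and it is reflexive and transitive.
\end{proof}

\section{Decidability with Fewer Variables}\label{sec:dec}

We now prove item~2 of Theorem~\ref{thm:main}. The next lemma is the automata argument for propositional actions \cite{YWL13,AMP14}, in the form that we need.

\begin{lemma}\label{lem:labels}
Consider a class of instances in which the existing histories can be labelled with elements of a finite set, so that
\begin{enumerate}
\item the label of $x$ determines its valuation and the preconditions that it satisfies; and
\item if $xe$ exists, its label is determined by $e$ and the label of~$x$.
\end{enumerate}
If these dependencies and the labels of the initial worlds are computable from the instance, then plan existence is decidable for the class.
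\end{lemma}

\begin{proof}
Take the events of different actions to be distinct and unrelated. The labels are the states of a finite automaton that recognises the existing histories. For each formula $\varphi$, the set of existing histories that satisfy $\varphi$ is then effectively regular, by induction on~$\varphi$. For $\bar K_i\varphi$, we take the preimage of the set for $\varphi$ under the letter-by-letter relation $R_i$, and intersect it with the existing histories. A plan exists if and only if the set for the goal contains a word that consists of the designated world followed by designated events.
\end{proof}

\begin{theorem}\label{thm:dec}
Plan existence is decidable in each of the following cases:
\begin{enumerate}
\item any number of agents, no variables, and reflexive frames;
\item any number of agents, no variables, and KB4 frames;
\item one agent, no variables, and KB frames;
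\item one agent, one variable, and KTB frames;
\item one agent, no variables, and K4 frames;
\item one agent, any number of variables, and Euclidean frames.
\end{enumerate}
\end{theorem}

\begin{proof}
In cases 1--5 we apply Lemma~\ref{lem:labels}.

\emph{Case 1.} Every variable-free formula has the same value at all worlds of reflexive models, so one label suffices.

\emph{Case 2.} Label $x$ with the set of agents for which it has a successor. In a KB4 frame, a point with an $i$-successor is its own $i$-successor. So $xe$ has an $i$-successor if and only if both $x$ and $e$ have one.

\emph{Case 3.} Label $x$ with the value of $\live$. By symmetry, every successor of $x$ satisfies $\live$. So $xe$ satisfies $\live$ if and only if $x$ does and $e$ has a successor whose precondition holds at worlds that satisfy $\live$.

\emph{Case 4.} Call a world \emph{mixed} if it has a successor with the opposite value of the variable. Label $x$ with its valuation and with whether it is mixed. By reflexivity, this determines all formulas of depth~1. By symmetry, every successor of $x$ with the opposite value is mixed. So $xe$ is mixed if and only if $x$ is mixed and $e$ has a successor whose precondition holds at mixed worlds with the opposite value.

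\emph{Case 5.} Every precondition is equivalent to $\top$, $\bot$, $\live$, or $\dead$. Call an event \emph{passable} if its precondition is equivalent to $\top$ or $\live$. Let $B$ bound the number of initial worlds and the number of events of each action.

We first show that if an updated model has a path of length at least $B$ from $x$ to $y$, then it has a reflexive world $u$ with $xRu$ and $uRy$. In each coordinate the path repeats some point, which is reflexive by transitivity. Let $u$ consist of these points. Each event of $u$ occurs in a world of the path other than the last, all of whose prefixes have successors. So each event of $u$ is passable. By induction on its prefixes, $u$ exists and is reflexive, and it lies between $x$ and $y$ by transitivity.

Call a world \emph{grounded} if no infinite path starts from it. Let $P_{j,k}(x)$ say that there is a path $x=x_0,\dots,x_{j+k}$ in which $x_j$ is grounded. By the previous paragraph, $P_{j,k}$ is false for $k\geq B$, and $P_{j,k}$ is equivalent to $P_{B,k}$ for $j\geq B$. We label $x$ with the values of $P_{j,k}(x)$ for $j\leq B$ and $k<B$. This label determines all the $P_{j,k}(x)$. It also determines the lengths of the paths from $x$: all lengths occur if $P_{0,0}(x)$ fails, and otherwise $k$ occurs exactly when $P_{0,k}(x)$ holds. In particular, it determines the preconditions.

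An existing history $xe$ is ungrounded exactly when $x$ is ungrounded and an infinite path of passable events starts from~$e$. So, with $\ell=j+k$, $P_{j,k}(xe)$ holds if and only if there are paths $x=x_0,\dots,x_\ell$ and $e=e_0,\dots,e_\ell$ such that
\begin{itemize}
\item $e_0,\dots,e_{\ell-1}$ are passable and $x_\ell\models\pre(e_\ell)$; and
\item $x_j$ is grounded, or no infinite path of passable events starts from~$e_j$.
\end{itemize}
Fix one of the finitely many event paths. What remains is to decide whether $x$ has a path of length $\ell$ in which $x_j$ may be required to be grounded, and $x_\ell$ may be required to satisfy $\live$ or $\dead$. For $\ell=0$ the label of $x$ decides this directly, so let $\ell\geq1$.

With no requirement on $x_\ell$, the condition is $P_{j,k}(x)$ or a condition on path lengths. Requiring $\live$ amounts to asking for a path that is one step longer. Suppose finally that $\dead$ is required. A grounded world satisfies $\dead$ or has a successor that does, and by transitivity this successor can replace it at the end of the path. So the condition is $P_{j,k}(x)$ if $x_j$ must be grounded, and $P_{\ell,0}(x)$ otherwise. In every case the label of $x$ decides it.

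\emph{Case 6.} This case is known \cite{Ach26}. A Euclidean state is determined up to bisimilarity by the valuation of its designated world and the two sets of valuations that are reachable in one and in two steps. Updates preserve bisimilarity, so the search space is finite.
\end{proof}

Theorems~\ref{thm:K}, \ref{thm:multi}, \ref{thm:rs}, \ref{thm:trans}, and~\ref{thm:dec} together prove Theorem~\ref{thm:main}.

\section{Conclusions}

Repeating one fixed action, whose events only ask whether a world has a successor, already makes plan existence undecidable. Bounding the number of actions therefore never restores decidability in the classes of Table~\ref{tab}. Bounding the number of variables does so only below the thresholds given there, all of which are at most two.

\paragraph*{What remains open}
We have not settled the case of a single S4 agent with exactly one variable, so this entry of Table~\ref{tab} is determined only to within one. We have also not minimised the goal. Our goals are fixed formulas, but their modal depth is a large constant, whereas the goals in \cite{Ach26} have depth~2. It would be interesting to find the least depth of a goal for which the thresholds of Table~\ref{tab} are attained.

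\end{document}
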